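\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{defis}[thm]{Definitions}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fl}{\mathfrak l}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Der}{Der}
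\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Span}{span}

\begin{document}
\title[Borel subgroups and logarithmic derivatives]
{Borel subgroups and Borel subalgebras via logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an affine variety $X$ in characteristic zero. Arzhantsev and
Zaidenberg proved that passing to the tangent algebra identifies the Borel
subgroups of $\Aut(X)$ with the locally integrable Borel subalgebras of
$\Lie(\Aut(X))$. Their proof rests on the algebraicity theorem of Cantat,
Kraft, Regeta and van Santen and on the structure theory of nested groups.
We give a short proof that uses neither. The required case of the
algebraicity theorem is obtained directly, by differentiating a family of
automorphisms.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

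\section{Introduction}

The base field $\kk$ is algebraically closed and has characteristic zero.
We fix an irreducible affine variety $X$ over $\kk$, and we write
$A=\cO(X)$ and $e=\mathrm{id}_X$.

In a connected affine algebraic group over $\kk$, the maximal connected
solvable subgroups match the maximal solvable subalgebras of the Lie algebra.
The group $\Aut(X)$ is an ind-group, and its Lie algebra embeds in $\Der(A)$,
see \cite{FK18}. Its \emph{Borel subgroups} are again defined as the maximal
connected solvable subgroups. Here the classical matching fails already for
the affine plane, see \cite[Section~4]{AZ}. Arzhantsev and Zaidenberg restored
it by means of the following notions.

\begin{defis}[{\cite{AZ}}]
A Lie subalgebra $\fh\subset\Der(A)$ is \emph{locally finite} if $A$ is a
union of finite-dimensional $\fh$-invariant subspaces. A Lie subalgebra of
$\Lie(\Aut(X))$ is \emph{locally integrable} if it is the union of an
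ascending sequence of locally finite subalgebras. The maximal members of the
set of solvable locally integrable subalgebras are the \emph{locally
integrable Borel subalgebras}.
\end{defis}

Our aim is a simple proof of their main theorem
\cite[Lemma~3.3, Theorem~3.4 and Corollary~3.6]{AZ}; see
Theorem~\ref{thm:bijection} and Corollary~\ref{cor:classes} below.

\begin{thm}\label{thm:main}
The map $\cB\mapsto\Lie(\cB)$ is a bijection from the set of Borel subgroups
of $\Aut(X)$ onto the set of locally integrable Borel subalgebras of
$\Lie(\Aut(X))$. It induces a bijection between conjugacy classes and
$\Ad$-conjugacy classes. Moreover, a Borel subgroup $\cB$ is the only closed
connected solvable subgroup of $\Aut(X)$ with Lie algebra $\Lie(\cB)$.
\end{thm}

The difficulty is to show that a closed connected solvable subgroup of
$\Aut(X)$ is \emph{nested}, that is, exhausted by an ascending sequence of
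algebraic subgroups. In \cite{AZ} this is deduced from a theorem of Cantat,
Kraft, Regeta and van Santen \cite[Theorem~A]{CKRVS26}: a solvable group
generated by an irreducible family of automorphisms containing $e$ is
algebraic. That theorem extends the commutative case \cite[Theorem~B]{CRX23}.
It is proved by induction on the derived length and on $\dim(X)$, using
Popov's version of Rosenlicht's theorem on quotients and a version of the
Lie--Kolchin theorem. The argument in \cite{AZ} further involves the closedness
of connected nested subgroups \cite{Per23}, Jordan decompositions and the
solvability of nested unipotent groups \cite{KZ24}, a uniform bound on derived
lengths, and Zorn's Lemma. The later work \cite{CDR26} takes the bijection of
\cite{AZ} as an input.

None of these tools is used below. Besides the definitions of the ind-group
$\Aut(X)$ and of its Lie algebra, we need only three textbook facts on subgroups
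of $\GL_n$, stated in Theorem~\ref{thm:classical}. The logarithmic derivatives
of a family of automorphisms span a finite-dimensional space, so they generate
a finitely generated Lie algebra $\fl$. We show that every term of the derived
series of $\fl$ has finite codimension. If $\fl$ is solvable, it is therefore
finite-dimensional, and we show that it then acts locally finitely on $A$. Both
steps follow from one observation, Lemma~\ref{lem:key}, applied first to
$\Der(A)$ and then to $A$.

The descent along the derived series is borrowed from Belabbas
\cite[Proposition~3.3]{Bel26}. He used it to prove that a solvable Lie algebra
generated by finitely many locally finite derivations is locally finite. His
result does not apply to $\fl$, whose generators are not known in advance to be
locally finite, see Remarks~\ref{rem:compare}. Lemma~\ref{lem:key} takes the
place of that hypothesis. Logarithmic derivatives were used by Perepechko and
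Zaidenberg \cite{PZ26} to prove that a connected ind-group with a solvable Lie
algebra is solvable; for algebraicity they rely on \cite{CKRVS26}. The passage
from a finite-dimensional Lie algebra to an algebraic group has precedents for
groups generated by algebraic subgroups, see \cite{CD03} and
\cite[Theorem~A]{KZ24}. Multiplying conjugates of a family until the differential
becomes surjective is a classical device, cf.\ \cite[\S7]{Bor91}.

Section~\ref{sec:prelim} collects known elementary lemmas, with their proofs.
The main argument occupies Section~\ref{sec:nested}, and
Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:borel}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Closed subgroups and their tangent algebras}

We recall the setting from \cite[Theorem~5.1.1 and Section~7.2]{FK18}.
The ind-group $\Aut(X)$ is the union of an ascending sequence of affine
varieties, each closed in the next. A subset is \emph{closed} if it meets each
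of them in a closed set. It is \emph{algebraic} if it is locally closed in one
of them. A map $\phi$ from a variety $Y$ to $\Aut(X)$ is a morphism exactly when
$(y,x)\mapsto\phi(y)(x)$ is a morphism $Y\times X\to X$. For a closed subgroup
$G$, the space $\Lie(G)$ is the union of the Zariski tangent spaces $T_eZ$, where
$Z$ runs over the closed algebraic subsets of $G$ containing $e$.

\begin{nota}
The letter $M$ denotes either $A$ or $\Der(A)$. Elements $g\in\Aut(X)$ and
$\delta\in\Der(A)$ act on $M$ by
\[
g\cdot f=f\circ g^{-1},\quad \delta\cdot f=\delta(f)\qquad\text{resp.}\qquad
g\cdot\eta=\Ad(g)\eta=g\eta g^{-1},\quad\delta\cdot\eta=[\delta,\eta].
\]
A map from a variety to a vector space is called \emph{regular} if it is a
morphism into a finite-dimensional subspace.
\end{nota}

For a morphism $\phi\colon Y\to\Aut(X)$ and $m\in M$, the map
$y\mapsto\phi(y)\cdot m$ is regular. For $M=A$ this follows from
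$\cO(Y\times X)=\cO(Y)\otimes A$. For $M=\Der(A)$ it follows by evaluating on
finitely many generators of $A$. Differentiating the action on $A$ identifies
$\Lie(G)$ with a Lie subalgebra of $\Der(A)$. By the Leibniz rule, for both
choices of $M$ the differential of $g\mapsto g\cdot m$ at $e$ is
$\delta\mapsto\delta\cdot m$.

We write $H^{(r)}$ and $\fh^{(r)}$ for the terms of the derived series of a
group $H=H^{(0)}$ and of a Lie algebra $\fh=\fh^{(0)}$.

\begin{lem}[{cf.\ \cite[Lemmas~5.1.3 and~5.1.4]{KZ24}}]\label{lem:closure}
If $H\subset\Aut(X)$ is a solvable subgroup, then its closure $\overline H$ is a
solvable subgroup, and $\Lie(\overline H)$ is solvable.
\end{lem}

\begin{proof}
Let $H_r$ be the closure of $H^{(r)}$. Inversion is continuous, and the product
and the commutator are continuous in each variable separately. Hence $H_r$ is a
subgroup and $[H_r,H_r]\subset H_{r+1}$. For $g\in H_r$, differentiate the
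morphism $H_r\to H_{r+1}$, $h\mapsto ghg^{-1}h^{-1}$, at $e$. This gives
$g\cdot\eta-\eta\in\Lie(H_{r+1})$ for all $\eta\in\Lie(H_r)$. Differentiating now
in $g$, we get $[\Lie(H_r),\Lie(H_r)]\subset\Lie(H_{r+1})$. Both claims follow,
since $H_r=\{e\}$ for large $r$.
\end{proof}

\begin{lem}[{cf.\ \cite[Propositions~1.6.3 and~2.2.1]{FK18}}]\label{lem:irred}
Let $G\subset\Aut(X)$ be a closed connected subgroup, and let $\cV$ be the set of
irreducible closed algebraic subsets of $G$ containing $e$. Then every closed
algebraic subset of $G$ lies in a member of $\cV$.
\end{lem}

\begin{proof}
If $V,W\in\cV$, then $V^{-1}\in\cV$ and $V\cup W\subset\overline{VW}\in\cV$. So the
union $G^\circ$ of the members of $\cV$ is a subgroup, and it suffices to treat an
irreducible closed algebraic subset $Z\subset G$. For $z\in Z$ we have
$z^{-1}Z\in\cV$, so every such $Z$ lies in a single left coset of $G^\circ$.
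Consequently, any union of left cosets meets each closed algebraic subset of $G$
in a union of irreducible components, and is therefore closed. As $G$ is
connected, $G=G^\circ$. Thus $z\in V$ for some $V\in\cV$, and
$Z\subset\overline{V(z^{-1}Z)}\in\cV$.
\end{proof}

\subsection{Algebraic hulls}

The following facts are classical in characteristic zero; see
\cite[Sections~12.5 and~13.2]{Hum81} and \cite[7.1, 7.8 and~7.9]{Bor91}.

\begin{thm}\label{thm:classical}
Let $E$ be a finite-dimensional vector space and $K\subset\GL(E)$ a closed subgroup.
\begin{enumerate}
\item[$(a)$] The stabilizer in $K$ of a subspace $W$ of a finite-dimensional
rational $K$-module has Lie algebra $\{\delta\in\Lie(K)\mid\delta W\subset W\}$.
\item[$(b)$] If $K$ is connected, then $[K,K]$ is a closed connected subgroup with
Lie algebra $[\Lie(K),\Lie(K)]$.
\item[$(c)$] For a Lie subalgebra $\fh\subset\mathfrak{gl}(E)$, there is a smallest
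closed subgroup $H\subset\GL(E)$ with $\fh\subset\Lie(H)$. It is connected, and
$[\Lie(H),\Lie(H)]=[\fh,\fh]$.
\end{enumerate}
\end{thm}

For a finite-dimensional subspace $E\subset A$ that generates the algebra $A$, put
\[
G_E=\{g\in\Aut(X)\mid g\cdot E=E\}.
\]
This is a closed subgroup of $\Aut(X)$. Write $A=\Sym(E)/J$, and choose $n$ such
that the ideal $J$ is generated by its subspace $J_{\le n}$ of elements of degree
at most $n$. Restriction to $E$ identifies $G_E$ with the stabilizer of $J_{\le n}$
in $\GL(E)$, which acts regularly on $X$. So $G_E$ is an algebraic subgroup of
$\Aut(X)$. By Theorem~\ref{thm:classical}(a), its Lie algebra consists of all
derivations of $A$ that preserve $E$.

For any algebraic subgroup $K\subset\Aut(X)$, the algebra $A$ is a union of
finite-dimensional rational $K$-modules. In particular, $\Lie(K)$ is locally finite.

\begin{lem}[{cf.\ \cite[Theorem~E]{KZ24} and \cite[Section~2]{AZ}}]\label{lem:hull}
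For each locally finite Lie subalgebra $\fh\subset\Der(A)$ there is a smallest
algebraic subgroup $K(\fh)\subset\Aut(X)$ whose Lie algebra contains $\fh$.
It is connected, and the following hold.
\begin{enumerate}
\item[$(a)$] If $\fh\subset\fh'$ with $\fh'$ locally finite, then
$K(\fh)\subset K(\fh')$.
\item[$(b)$] $K(\Lie(H))=H$ for every connected algebraic subgroup $H$.
\item[$(c)$] If $\fh^{(d)}=0$ with $d\ge1$, then $K(\fh)^{(d)}=\{e\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a finite-dimensional $\fh$-invariant subspace $E$ generating $A$. Then
$\fh\subset\Lie(G_E)$. Let $K(\fh)\subset G_E\subset\GL(E)$ be the connected group
given by Theorem~\ref{thm:classical}(c). Suppose that $H\subset\Aut(X)$ is an
algebraic subgroup with $\fh\subset\Lie(H)$. The group $H\cap G_E$ is the
stabilizer of $E$ in $H$, so its Lie algebra contains $\fh$ by
Theorem~\ref{thm:classical}(a). Hence $K(\fh)\subset H\cap G_E\subset H$. This
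proves the first assertion, and (a) follows. In (b), the subgroup $K(\Lie(H))$ of
$H$ has dimension at least $\dim(H)$, so it equals $H$. Finally, parts (b) and (c)
of Theorem~\ref{thm:classical} show that $K(\fh)^{(d)}$ is connected with Lie
algebra $\fh^{(d)}$ for $d\ge1$. This gives (c).
\end{proof}

\section{Implication ``solvable
\texorpdfstring{$\Longrightarrow$}{implies} nested''}\label{sec:nested}

This section is devoted to the following theorem.

\begin{thm}\label{thm:nested}
Let $G\subset\Aut(X)$ be a closed connected subgroup with $\Lie(G)$ solvable.
Then there are connected algebraic subgroups $G_1\subset G_2\subset\cdots$ of $G$
such that every algebraic subset of $G$ lies in some $G_i$. In particular,
$G=\bigcup_iG_i$ and $\Lie(G)=\bigcup_i\Lie(G_i)$.
\end{thm}

\subsection{Logarithmic derivatives}

\begin{defi}[{cf.\ \cite[Section~2]{PZ26}}]
Let $Y$ be a smooth variety and $\phi\colon Y\to\Aut(X)$ a morphism. For
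$v\in T_yY$, let $\omega_\phi(v)\in\Lie(\Aut(X))$ be the image of $v$ under the
differential at $y$ of the morphism $z\mapsto\phi(z)\phi(y)^{-1}$. The map
$\omega_\phi\colon TY\to\Der(A)$ is the \emph{logarithmic derivative} of $\phi$.
\end{defi}

The map $\omega_\phi$ is linear on each tangent space, and it is regular. Indeed,
for $f\in A$ we can write $\phi(z)\phi(y)^{-1}\cdot f$ as a finite sum
$\sum_jc_j(z,y)f_j$ with $c_j\in\cO(Y\times Y)$ and $f_j\in A$. Then
$\omega_\phi(v)(f)=\sum_jdc_j(v,0)f_j$, and a derivation is determined by its
values on finitely many generators $f$. In particular, \emph{the values of
$\omega_\phi$ span a finite-dimensional space}.

Let $m\in M$ and $u(z)=\phi(z)\cdot m$, and let $\psi\colon Y\to\Aut(X)$ be another
morphism. For $v\in T_yY$ we have
\begin{align}
du(v)&=\omega_\phi(v)\cdot u(y),\label{eq:ode}\\
\omega_{\phi\psi}(v)&=\omega_\phi(v)+\phi(y)\cdot\omega_\psi(v).\label{eq:product}
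\end{align}
The first formula comes from $u(z)=\phi(z)\phi(y)^{-1}\cdot u(y)$, and the second
is the Leibniz rule for the pointwise product $\phi\psi$.

\subsection{The Lie algebra of a family}

\begin{nota}\label{nota:family}
Let $Y\subset\Aut(X)$ be a smooth irreducible algebraic subset, and let $\omega$ be
the logarithmic derivative of the inclusion map. We put
\[
S=\Span\omega(TY),\qquad \fl=\langle S\rangle_{\Lie}\subset\Der(A),\qquad
\Gamma=\langle zy^{-1}\mid y,z\in Y\rangle\subset\Aut(X).
\]
Thus $\dim(S)<\infty$. We regard $\Gamma$ only as an abstract group.
\end{nota}

\begin{prop}\label{prop:family}
If $\fl$ is solvable, then $\Gamma\subset G_E$ for some finite-dimensional subspace
$E$ generating $A$.
\end{prop}

Two lemmas prepare the proof. The first is a variant of a standard fact on
connected groups, cf.\ \cite[Corollary~7.2.7]{FK18}.

\begin{lem}\label{lem:invariant}
A subspace $W\subset M$ is $\Gamma$-invariant if and only if $S\cdot W\subset W$.
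In particular, every ideal of $\fl$ is $\Gamma$-invariant, and
$\fl=\Span(\Gamma\cdot S)$.
\end{lem}

\begin{proof}
Fix $y\in Y$ and $w\in W$, and consider the regular map $u(z)=zy^{-1}\cdot w$ on $Y$.
If $W$ is $\Gamma$-invariant, then $u$ takes values in $W$. By \eqref{eq:ode},
$\omega(v)\cdot w=du(v)\in W$ for all $v\in T_yY$. Hence $S\cdot W\subset W$.

Conversely, let $S\cdot W\subset W$, so that $S$ acts on $M/W$. The induced map
$\bar u\colon Y\to M/W$ vanishes at $y$. Choose local parameters $t_j$ at $y$ and a
basis $(\delta_k)$ of $S$. By \eqref{eq:ode},
\[
\p\bar u/\p t_j=\sum_kc_{jk}\,\delta_k\cdot\bar u
\]
with functions $c_{jk}$ regular near $y$. Suppose that $\bar u\ne0$. As $Y$ is
irreducible, $\bar u$ vanishes at $y$ to a finite order $\nu\ge1$. Every right-hand
side has order at least $\nu$, whereas in characteristic zero some left-hand side
has order $\nu-1$. This contradiction shows that $\bar u=0$. Thus
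$zy^{-1}\cdot W\subset W$ for all $y,z\in Y$. This set of generators of $\Gamma$ is
closed under inversion, so $W$ is $\Gamma$-invariant.

Finally, $\fl$ is the smallest subspace $W\subset\Der(A)$ with $S\subset W$ and
$[S,W]\subset W$. Hence it is the smallest $\Gamma$-invariant subspace containing $S$.
\end{proof}

\begin{lem}\label{lem:key}
Let $\fa\subset\fl$ be an ideal of finite codimension, and let $F\subset M$ be a
finite-dimensional subspace. Then there is a finite-dimensional subspace $E$ such that
\[
F\subset E\subset\Span(\Gamma\cdot F)\qquad\text{and}\qquad
\fl\cdot E\subset E+\fa\cdot E.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:invariant}, the space $\fl/\fa$ is spanned by the classes of
finitely many elements $g_i\cdot\omega(v_i)$, where $g_i\in\Gamma$ and
$v_i\in T_{y_i}Y$ for $i=1,\ldots,n$. Define a morphism $\psi\colon Y^n\to\Aut(X)$
with values in $\Gamma$ by
\[
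\psi(z_1,\ldots,z_n)=\psi_1(z_1)\cdots\psi_n(z_n),\qquad\text{where}\quad
\psi_i(z_i)=g_i\,z_iy_i^{-1}\,g_i^{-1}.
\]
For $w_i\in T_{z_i}Y$, formula \eqref{eq:product} gives
\[
\omega_\psi(w_1,\ldots,w_n)=
\sum_{i=1}^n\psi_1(z_1)\cdots\psi_{i-1}(z_{i-1})\,g_i\cdot\omega(w_i)\in\fl.
\]
So $\omega_\psi$ induces linear maps $T_zY^n\to\fl/\fa$ that depend regularly on
$z\in Y^n$. The set $U$ of points $z$ where this map is surjective is open. It
contains $p=(y_1,\ldots,y_n)$, because $\psi_i(y_i)=e$ for all $i$. Put
\[
E=\Span\{\psi(z)\cdot m\mid z\in U,\ m\in F\}\subset\Span(\Gamma\cdot F).
\]
This space is finite-dimensional since $\psi$ is a morphism, and it contains $F$
since $\psi(p)=e$.

Let $m\in F$, and consider the regular map $u\colon U\to E$, $u(z)=\psi(z)\cdot m$.
Given $\delta\in\fl$ and $z\in U$, write $\delta=\omega_\psi(w)+\alpha$ with
$w\in T_zU$ and $\alpha\in\fa$. By \eqref{eq:ode},
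\[
\delta\cdot u(z)=du(w)+\alpha\cdot u(z)\in E+\fa\cdot E.
\]
As $m$ and $z$ vary, the vectors $u(z)$ span $E$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
We claim that if an ideal $\fa\subset\fl$ has finite codimension, then so does
$[\fa,\fa]$. Choose a finite-dimensional subspace $P\supset S$ with $\fl=P+\fa$, and
then a finite-dimensional subspace $F\subset\fa$ with $[P,P]\subset P+F$. Apply
Lemma~\ref{lem:key} with $M=\Der(A)$. Since $\fa$ is $\Gamma$-invariant, we get a
finite-dimensional subspace $E'$ with
\[
F\subset E'\subset\fa\qquad\text{and}\qquad[\fl,E']\subset E'+[\fa,\fa].
\]
Thus $\fj=E'+[\fa,\fa]$ is an ideal of $\fl$, and $[P,P]\subset P+\fj$. It follows that
$P+\fj$ is a subalgebra containing $S$. Hence $\fl=P+E'+[\fa,\fa]$, which proves the
claim.

By induction, every $\fl^{(r)}$ has finite codimension in $\fl$. As $\fl$ is solvable,
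$\dim(\fl)<\infty$. We may therefore apply Lemma~\ref{lem:key} with $M=A$, $\fa=0$, and
a subspace $F$ generating $A$. It yields a finite-dimensional subspace $E\supset F$
with $\fl\cdot E\subset E$. By Lemma~\ref{lem:invariant}, $\Gamma\subset G_E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Let $Z_1\subset Z_2\subset\cdots$ be the filtration of $G$ by closed algebraic subsets
induced from $\Aut(X)$. Put $G_0=\{e\}$, and suppose that $G_{i-1}$ has been
constructed. By Lemma~\ref{lem:irred}, the set $G_{i-1}\cup Z_i$ lies in an irreducible
closed algebraic subset $V\subset G$. Take for $Y$ in Notation~\ref{nota:family} the
smooth locus of $V$. Since $Yy^{-1}\subset G$ for all $y\in Y$, we have
$S\subset\Lie(G)$. So $\fl$ is solvable, and Proposition~\ref{prop:family} gives
$\Gamma\subset G_E$ for some $E$.

Fix $y\in Y$. The closed set $G_E\,y$ contains $Y$, hence also $V$. Since $e\in V$, this
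coset is $G_E$ itself. Let $G_i$ be the identity component of the algebraic group
$G\cap G_E$. Then $G_{i-1}\cup Z_i\subset V\subset G_i$, as required.
\end{proof}

\begin{rems}\label{rem:compare}
1. For a general family, $S$ need not consist of locally finite derivations. On the
affine plane, the family $\exp(ty^2\p/\p x)\exp(tx^2\p/\p y)$ has logarithmic derivative
$\delta=y^2\p/\p x+x^2\p/\p y$ at $t=0$, and $\deg\delta^n(x)=n+1$ for all $n$. This is why
we use Lemma~\ref{lem:key} and cannot simply quote \cite{Bel26}.

2. We recover \cite[Theorem~A]{CKRVS26} in our setting. Let $Z$ be an irreducible variety
and $\phi\colon Z\to\Aut(X)$ a morphism whose image contains $e$ and generates a solvable
group $H$. By Lemma~\ref{lem:closure}, Theorem~\ref{thm:nested} applies to $\overline H$.
So $\phi(Z)$ lies in an algebraic group, where it generates a closed connected subgroup by
\cite[Section~7.5]{Hum81}. The theorem in \cite{CKRVS26} also covers quasi-affine varieties
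and positive characteristic, which we do not treat.
\end{rems}

\section{Bijection ``Borel subgroups
\texorpdfstring{$\leftrightsquigarrow$}{and} locally integrable Borel
subalgebras''}\label{sec:borel}

We now deduce Theorem~\ref{thm:main}. Let $\cS$ be the set of closed connected solvable
subgroups of $\Aut(X)$. By Lemma~\ref{lem:closure}, the closure of any connected solvable
subgroup belongs to $\cS$. Hence the Borel subgroups are exactly the maximal members
of $\cS$.

\begin{lem}\label{lem:order} $\,$
\begin{enumerate}
\item[$(a)$] For $G\in\cS$, the algebra $\Lie(G)$ is solvable and locally integrable.
\item[$(b)$] For $G,H\in\cS$, we have $G\subset H$ if and only if $\Lie(G)\subset\Lie(H)$.
\item[$(c)$] Every solvable locally integrable subalgebra $\fh$ lies in $\Lie(H)$ for some
$H\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The algebra $\Lie(G)$ is solvable by Lemma~\ref{lem:closure}. By
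Theorem~\ref{thm:nested}, it is the ascending union of the locally finite subalgebras
$\Lie(G_i)$.

(b) Suppose that $\Lie(G)\subset\Lie(H)$, and let $(G_i)$ and $(H_j)$ be the sequences given
by Theorem~\ref{thm:nested}. Being finite-dimensional, each $\Lie(G_i)$ lies in some
$\Lie(H_j)$. Then $G_i\subset H_j$ by parts (a) and (b) of Lemma~\ref{lem:hull}. Hence
$G\subset H$. The converse is clear.

(c) Write $\fh$ as an ascending union of locally finite subalgebras $\fh_i$, and choose
$d\ge1$ with $\fh^{(d)}=0$. By Lemma~\ref{lem:hull}, the connected groups $K(\fh_i)$ form an
ascending sequence, and $K(\fh_i)^{(d)}=\{e\}$. Their union $K$ is thus a connected subgroup
with $K^{(d)}=\bigcup_iK(\fh_i)^{(d)}=\{e\}$. Its closure $H$ belongs to $\cS$, and
$\fh_i\subset\Lie(K(\fh_i))\subset\Lie(H)$ for all $i$.
\end{proof}

\begin{thm}\label{thm:bijection} $\,$
\begin{enumerate}
\item[$(a)$] The Lie algebra of a Borel subgroup $\cB\subset\Aut(X)$ is a locally integrable
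Borel subalgebra.
\item[$(b)$] For every locally integrable Borel subalgebra $\fb\subset\Lie(\Aut(X))$, there
is exactly one $\cB\in\cS$ with $\Lie(\cB)=\fb$, and this $\cB$ is a Borel subgroup.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\rm(a)}]
By Lemma~\ref{lem:order}(a), $\Lie(\cB)$ is solvable and locally integrable. Let
$\fh\supset\Lie(\cB)$ be another subalgebra with these properties. By
Lemma~\ref{lem:order}(c), $\fh\subset\Lie(H)$ for some $H\in\cS$. Then $\cB\subset H$ by
Lemma~\ref{lem:order}(b). So $\cB=H$ and $\fh=\Lie(\cB)$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
\emph{Existence.} By Lemma~\ref{lem:order}(c), there is $\cB\in\cS$ with
$\fb\subset\Lie(\cB)$. Let $H\in\cS$ contain $\cB$. Lemma~\ref{lem:order}(a) and the
maximality of $\fb$ force $\fb=\Lie(\cB)=\Lie(H)$. Hence $H=\cB$ by
Lemma~\ref{lem:order}(b). Thus $\cB$ is a Borel subgroup with Lie algebra $\fb$.

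\emph{Uniqueness.} By Lemma~\ref{lem:order}(b), a member of $\cS$ is determined by its Lie
algebra.
\end{proof}

The next corollary completes the proof of Theorem~\ref{thm:main}.

\begin{cor}\label{cor:classes}
The map $\cB\mapsto\Lie(\cB)$ induces a bijection from the conjugacy classes of Borel
subgroups of $\Aut(X)$ onto the $\Ad$-conjugacy classes of locally integrable Borel
subalgebras.
\end{cor}

\begin{proof}
The bijection of Theorem~\ref{thm:bijection} is equivariant, since
$\Lie(g\cB g^{-1})=\Ad(g)\Lie(\cB)$ for all $g\in\Aut(X)$.
\end{proof}

\end{document}
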